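\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\hdim}{\dim_H}
\DeclareMathOperator{\Var}{Var}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

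\title[Spread-out Furstenberg sets: the optimal loss]{Spread-out Furstenberg sets: the optimal loss and projections of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen, Shmerkin, Wang and Zakharov proved a dual Furstenberg estimate for spread-out configurations, losing an arbitrarily small power of the scale $\delta$. We reduce the loss to $\exp(-A(\log\log\frac1\delta)^2)$, with polynomial dependence on the non-concentration constants, and show that this is optimal up to the value of $A$. For projections we prove an $L^p$ inequality with no loss. It follows that spread-out measures, including Ahlfors regular measures on the circle, also satisfy the positive measure part of the Marstrand--Mattila theorem. The dimension part persists when the set of directions has gaps of ratio $\log^\gamma(1/r)$ at scale $r$ with $\gamma<1/2$, and it can fail for every $\gamma>1/2$.
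\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Spread-out families of planes were introduced by Orponen and Shmerkin \cite{OS}. Building on that paper, Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} showed that such families obey Furstenberg and projection estimates with the best possible exponents, up to an arbitrarily small power of the scale $\delta$. We determine how much must actually be lost. For Furstenberg configurations the answer is $\exp(-A(\log\log\frac1\delta)^2)$; see Theorems \ref{thm:furst} and \ref{thm:sharp}. For projections it is a power of $\log\frac1\delta$ at the critical exponent and a constant at every other exponent; see Corollary \ref{cor:discrete}. The proofs do not use the main theorems of \cite{OS,CSWZ}.

\subsection{Restricted projections}

Fix $1\le k<d$, and write $\Pi_V$ for the orthogonal projection onto $V\in\G(d,k)$. The Marstrand--Mattila theorem \cite{Mar,Mat} has two parts. For a Borel set $E\subset\R^d$ and almost every $V$, the set $\Pi_V(E)$ has dimension $\min\{\hdim E,k\}$; and if $\hdim E>k$, it has positive measure.

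Theorems 1.1 and 1.2 of \cite{CSWZ} establish the first part for $\nu$-almost every $V$, when $\nu$ is a finite Borel measure on $\G(d,k)$ of either of the following types.
\begin{enumerate}[label=(\alph*)]
\item $(d,k)=(2,1)$ and $\nu$ is \emph{uniformly perfect}: its support has more than one point, and for some $D>1>c$ we have $\nu(B(V,r))\le c\,\nu(B(V,Dr))$ whenever $\spt\nu\not\subset B(V,Dr)$. Ahlfors regular measures of positive dimension are examples.
\item There is $\e\in(0,1/2)$ such that, in every ball of radius $r\le1$ centered on $\spt\nu$, the $\e r$-neighborhood of any Schubert cycle $\{V:V\cap W\ne\{0\}\}$, $W\in\G(d,d-k)$, carries at most a proportion $1-\e$ of the mass.
\end{enumerate}
We prove the second part under the same hypotheses.

\begin{theorem}\label{thm:positive}
Let $\nu$ be of type \textup{(a)} or \textup{(b)}. If $E\subset\R^d$ is Borel and $\hdim E>k$, then
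\[
\mathcal H^k(\Pi_V(E))>0\qquad\text{for $\nu$-a.e. }V\in\G(d,k).
\]
Moreover, if $\mu$ is compactly supported and $\mu(B(x,r))\le r^t$ for some $t>k$ and all balls, then $\Pi_V\mu$ is absolutely continuous for $\nu$-a.e.\ $V$.
\end{theorem}

Falconer's exceptional set estimate \cite{Fa} gives positive measure when $\nu$ has large dimension. In the plane it requires $\hdim\nu+\hdim E>2$. Positive measure is also known along smooth non-degenerate curves of directions \cite{GGGHMW,JO}. In Theorem \ref{thm:positive}, the set $E$ is arbitrary and $\nu$ may have arbitrarily small dimension.

Conditions (a) and (b) bound the gaps of $\nu$ uniformly over all scales. The examples of Kaufman and Mattila \cite{KM} show that gaps whose ratio is a power of the scale cannot be allowed. Our second result locates the transition. We state it in the coordinates used for the rest of the paper. Let $\bG=\R^{k\times(d-k)}$, with the Euclidean norm, and
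\[
\pi_\theta(x,y)=x+\theta y,\qquad \theta\in\bG,\quad(x,y)\in\R^k\times\R^{d-k}.
\]
A \emph{model hyperplane} is a set $H=\{\theta\in\bG:\xi\cdot\theta v=u\}$, where $\xi\in\R^k$ and $v\in\R^{d-k}$ are nonzero and $u\in\R$. Its open $r$-neighborhood is denoted by $H(r)$. When $d=2$, model hyperplanes are points. For $\gamma\ge0$, we say that $\nu$ has \emph{gaps of order $\gamma$} if there are $\e,r_0>0$ such that
\begin{equation}\label{eq:gaps}
\nu\bigl(B(\theta,r)\cap H(r\log^{-\gamma}(1/r))\bigr)\le(1-\e)\,\nu(B(\theta,r))
\end{equation}
for all $\theta\in\spt\nu$, $r\le r_0$ and model hyperplanes $H$.

\begin{theorem}\label{thm:gaps}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a probability measure $\nu$ on $[-1,1]^{k\times(d-k)}$ has gaps of order $\gamma<1/2$, then every Borel set $E\subset\R^d$ satisfies $\hdim\pi_\theta(E)=\min\{\hdim E,k\}$ for $\nu$-a.e.\ $\theta$.
\item For every $\gamma>1/2$ there are a probability measure $\nu$ on $[0,1]$ with gaps of order $\gamma$ and a compact set $E\subset\R^2$ such that $\hdim\pi_\theta(E)<1\le\hdim E$ for $\nu$-a.e.\ $\theta$.
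\end{enumerate}
\end{theorem}

We do not settle the endpoint $\gamma=1/2$, nor the positive measure question for $0<\gamma<1/2$.

\subsection{Optimal Furstenberg estimates}

The dual Furstenberg problem asks how many distinct planes arise when a bundle of planes is placed through each point of a given set. For general bundles of lines in $\R^2$ it was solved by Ren and Wang \cite{RW}, and lattice examples limit the answer. The following condition from \cite{OS,CSWZ} excludes those examples.

\begin{definition}\label{def:spread}
Let $\beta,\eta\in(0,1]$ and $C\ge1$. A dyadic scale $r\in[\delta,1]$ is \emph{$\eta$-singular} for $(\Theta,\theta)$ if $\Theta\cap B(\theta,r)\subset H(\eta r)$ for some model hyperplane $H$. A probability measure $\nu$ on $\bG$ is \emph{$(\delta,\beta,C)$-spread-out of width $\eta$} if $\nu(\Theta)\le C2^{-\beta\fs}$ whenever $\Theta\subset\spt\nu$ is Borel and each $\theta\in\Theta$ has at least $\fs$ scales that are $\eta$-singular for $(\Theta,\theta)$.

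If no width is mentioned, then $\eta=\beta$, as in \cite{OS,CSWZ}. A finite set is spread-out if its uniform probability measure is.
\end{definition}

A \emph{$(\delta,\beta,C,M)$-spread-out configuration} consists of a nonempty set $P\subset\delta\Z^d\cap[0,1]^d$ and, for each $p\in P$, a $(\delta,\beta,C)$-spread-out set $\Theta(p)\subset(\delta\Z\cap[-1,1])^{k\times(d-k)}$ with $M\le|\Theta(p)|<2M$. Its Furstenberg set is
\[
\cF(P,\Theta)=\{(\theta,\pi_\theta(p)):p\in P,\ \theta\in\Theta(p)\}.
\]
The pair $(\theta,z)$ represents the plane $\pi_\theta^{-1}(z)$, which has codimension $k$. In \S\ref{s:dictionary} we compare these conventions with those of \cite{CSWZ}.

Write $|E|_\delta$ for the number of dyadic $\delta$-cubes meeting $E$. The set $P$ is \emph{$(\delta,t,C)$-Frostman} if $|P\cap Q|\le Cr^t|P|$ for all dyadic cubes $Q$ of side $r\in[\delta,1]$. It is \emph{$(\delta,t,C)$-Katz--Tao} if $|P\cap Q|\le C(r/\delta)^t$ for the same cubes. Here is our main theorem.

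\begin{theorem}\label{thm:furst}
For every $\beta\in(0,1]$ there is $A=A(d,\beta)$ such that the following holds for all dyadic $\delta\le1/4$, $C\ge2$ and $t\in(0,k]$. Let $(P,\Theta)$ be a $(\delta,\beta,C,M)$-spread-out configuration. If $P$ is $(\delta,t,C)$-Frostman, then
\[
|\cF(P,\Theta)|_\delta\ge C^{-A}\,e^{-A(\log\log\frac1\delta)^2}\,\delta^{-t}M.
\]
If $P$ is $(\delta,t,C)$-Katz--Tao, the same bound holds with $|P|$ in place of $\delta^{-t}$.
\end{theorem}

Theorem 1.6 of \cite{CSWZ} has a loss of $\delta^\rho$, for any $\rho>0$, provided that $C\le\delta^{-\e}$ for an unspecified $\e=\e(\rho)>0$. Theorem \ref{thm:furst} recovers it with the linear dependence $\e=\rho/(2A)$. The remaining loss cannot be reduced to a power of $\log\frac1\delta$, or to any factor $\exp(-o((\log\log\frac1\delta)^2))$, already in the plane.

\begin{theorem}\label{thm:sharp}
There are $\beta,c>0$ such that, for arbitrarily small $\delta$, some $(\delta,\beta,\log^3\frac1\delta,M)$-spread-out configuration in $\R^2$ with a $(\delta,1,1)$-Katz--Tao point set $P$ satisfies
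\[
|\cF(P,\Theta)|_\delta\le e^{-c(\log\log\frac1\delta)^2}\,|P|M.
\]
\end{theorem}

\subsection{Discretized projections}

When the directions do not depend on the point, there is an inequality whose constant is independent of $\delta$. Let $\cD_r$ denote the dyadic cubes of side $r$, and set
\begin{equation}\label{eq:kappa}
\kappa=\beta\eta^2/2,\qquad \Gamma=\kappa^{-1}\log(1/\kappa).
\end{equation}

\begin{theorem}\label{thm:Lp}
There is $c=c(d)>0$ such that the following holds for $0<\lambda\le c/\Gamma$. Let $\nu$ be supported on $[-1,1]^{k\times(d-k)}$ and $(\delta,\beta,C)$-spread-out of width $\eta$. Then every finite Borel measure $\mu$ on $[0,1]^d$ satisfies
\begin{equation}\label{eq:Lp}
\int\sum_{J\in\cD_\delta(\R^k)}\frac{\pi_\theta\mu(J)^{1+\lambda}}{\delta^{k\lambda}}\,d\nu(\theta)
\lesssim_d C\kappa^{-d}\sum_{\substack{\delta\le r\le1\\ r\text{ dyadic}}}\ \sum_{Q\in\cD_r(\R^d)}\frac{\mu(Q)^{1+\lambda}}{r^{k\lambda}}.
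\end{equation}
\end{theorem}

The double sum on the right is a dyadic Wolff energy. For Lebesgue measure and $\lambda=1$, inequality \eqref{eq:Lp} is the classical $L^2$ estimate that goes back to Kaufman \cite{Ka}. The next corollary sharpens the Frostman case of \cite[Theorem 1.7]{CSWZ}.

\begin{corollary}\label{cor:discrete}
Let $C\ge2$ and $t\in(0,d]$. Let $\Theta\subset[-1,1]^{k\times(d-k)}$ be a finite $(\delta,\beta,C)$-spread-out set, and let $P\subset\delta\Z^d\cap[0,1]^d$ be $(\delta,t,C)$-Frostman. Put $S=1+\min\{\log\frac1\delta,|t-k|^{-1}\}$. Then, for all but at most $|\Theta|/C$ elements $\theta\in\Theta$,
\[
|\pi_\theta(P')|_\delta\ge(CS)^{-A(d,\beta)}\,\delta^{-\min\{t,k\}}\qquad\text{whenever }P'\subset P,\ |P'|\ge|P|/C.
\]
\end{corollary}

At $t=k=1$, a power of $\log\frac1\delta$ must be lost even for the full set of directions, as the four-corner Cantor set shows \cite{NPV}.

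\subsection{Applications}

\subsubsection{Directions of dimension zero}
The sets of directions in \cite{CSWZ} have small positive dimension. Theorem \ref{thm:gaps} yields a measure on $[0,1]$ whose support has box dimension zero and for which the dimension part of Marstrand's theorem holds for every Borel set; see \S\ref{s:digits}. Fiedler and Stull \cite{FS} had found a zero-dimensional set that contains a good direction for every Ahlfors regular set.

\subsubsection{Pinned distances}
If $\nu$ is a spread-out measure on $\R^d$ and $\hdim E>1$, then the distances from $\nu$-almost every point to $E$ form a set of positive length. See \S\ref{s:continuous} for the statement and for earlier results.

\subsection{Proof strategy}

Both Theorem \ref{thm:furst} and Theorem \ref{thm:Lp} come from one entropy inequality, Proposition \ref{prop:two}. Take a random plane $x+\theta y=z$, and let $W_1,W_2$ be its $x$-coordinates above two values of $y$, so that $W_2=W_1+\theta v$. Suppose that, given its earlier digits, the next few digits of $\theta$ are nearly independent of $W_1$ and also nearly independent of $W_2$. Then the law of $W_1$ is nearly invariant under translation by differences $(\theta-\theta')v$. Since $\theta$ is spread-out, this law is nearly uniform at the corresponding scale. We show that the total non-uniformity over all scales is at most a \emph{constant multiple} of the total dependence.

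For projections, the dependence is bounded by the entropy cost of forcing two points to have the same image. This gives a bilinear estimate, and Theorem \ref{thm:Lp} follows by a Whitney decomposition.

For Furstenberg configurations the dependence may be large. In that case, however, the digits of $\theta$ become easier to predict after zooming in near one of the two points. If the planes contain too many points, each zoom reduces the excess prediction cost by a constant factor. With $n=\log_2\frac1\delta$, this can happen only $O(\log n)$ times. Each step loses a factor $n^{O(1)}$ in the number of points per plane, for a total of $e^{O(\log^2n)}$.

Several ingredients have precedents. The principle that a measure which does not grow under convolution must be locally uniform is due to Hochman \cite{Ho}. It was applied to uniformly perfect measures in \cite{RS} and to spread-out measures in \cite{OS}. Entropy at a scale defined by smoothing is used in \cite{Va}. The bilinear estimate is an analog of Christ's convolution inequality for Cantor measures \cite{Ch}, and we derive it from entropy by the duality of \cite{CC}. The passage from bilinear to linear estimates follows \cite{TVV}.

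\subsection{Notation}

Throughout, $\delta=2^{-n}$ and $\log$ is the natural logarithm. Implicit constants depend only on $d$ unless stated otherwise. The corner of a cube is its lower-left corner, and $3Q$ is the concentric cube of three times the side. We write $\|\cdot\|$ for the norm of $L^2(\R^k)$ and $\tau_hg=g(\cdot-h)$. The Fourier transform is unitary, with $\widehat{\tau_hg}(\xi)=e^{-i\xi\cdot h}\hat g(\xi)$.

\section{Spread-out measures and entropy}

\subsection{Cubes and corners}\label{s:dictionary}

In \cite{CSWZ}, the plane through $(x,y)$ with direction $\theta$ has coordinates $(\theta,\pi_{-\theta^*}(y,x))$. Our Furstenberg sets therefore agree with theirs after the changes $(x,y)\mapsto(y,x)$, $\theta\mapsto-\theta^*$ and $k\mapsto d-k$.

They also impose spread-outness on a family of $\delta$-cubes, while we impose it on the set of corners. If the corners are $(\delta,\beta,C)$-spread-out, so are the cubes. Conversely, let $r\gg\delta/\beta$ be $\beta/4$-singular at a corner, relative to a set of corners. Then $r/2$ is $\beta$-singular at every point of that cube, relative to the union of the cubes. Hence the corners of a $(\delta,\beta,C)$-spread-out family form a $(\delta,\beta/4,O(C))$-spread-out set.

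\subsection{Information inequalities}

We write $\sH$, $\sh$, $\sI$ and $\sD$ for Shannon entropy, differential entropy, mutual information and relative entropy. We use the chain rule, data processing and Pinsker's inequality freely \cite{CT}, together with the Gibbs inequality
\begin{equation}\label{eq:gibbs}
\int\phi\,d\sigma\le\sD(\sigma\|\nu)+\log\int e^\phi\,d\nu.
\end{equation}
For probability densities $f,f'$ we have $\|\sqrt f-\sqrt{f'}\|^2\le\sD(f\|f')$ and
\begin{equation}\label{eq:Phi}
\sD(f\|f')=\int f'\,\Phi(f/f'),\quad \Phi(u)=u\log u-u+1\sim(1+\log^+u)(\sqrt u-1)^2.
\end{equation}

Let $g[W|Y]$ be the square root of the conditional density of a random vector $W$ given $Y$. By convexity, the quantities
\begin{equation}\label{eq:convex}
\E\|g[W|Y]-g[W'|Y]\|^2\quad\text{and}\quad\E\bigl[1_{\mathcal B}\|\nabla g[W|Y]\|^2\bigr]
\end{equation}
do not decrease if we condition on more variables; here $\mathcal B$ is any event determined by $Y$. We also use $\|\tau_hg-g\|\le|h|\,\|\nabla g\|$.

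\subsection{Flat cubes}

Fix $\beta$ and $\eta$. A cube $Q\subset\bG$ of side $r$ is \emph{flat} for a probability measure $\sigma$ if, for some model hyperplane $H$,
\[
\sigma\bigl(3Q\setminus H(\eta r/2)\bigr)<\tfrac{\beta}{10}\,\sigma(Q).
\]
Spread-outness enters the proofs of Theorems \ref{thm:furst} and \ref{thm:Lp} only through the next lemma.

\begin{lemma}\label{lem:flat}
Let $\nu$ be compactly supported and $(\delta,\beta,C)$-spread-out of width $\eta$. Fix a translate of the dyadic grid, and let $\mathcal Q$ consist of its cubes of side in $[2\delta,1]$ that are flat for $\sigma$. Then
\[
\sum_{Q\in\mathcal Q}\sigma(Q)\lesssim\beta^{-1}\bigl(\log(4C/\beta)+\sD(\sigma\|\nu)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\sigma\ll\nu$, so $\mathcal Q$ is finite. For $Q\in\mathcal Q$, let $S_Q=H(\eta r/2)$ be a slab that witnesses flatness. Select each $Q\in\mathcal Q$ independently with probability $1/2$. Let $\Theta$ be what remains of $\spt\nu$ after removing $3Q\setminus S_Q$ for all selected $Q$, and let $\fs(\theta)$ count the selected cubes containing $\theta$.

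If $\theta\in\Theta$ lies in a selected cube of side $r$, then $r/2$ is $\eta$-singular for $(\Theta,\theta)$. Singular scales pass to subsets, so Definition \ref{def:spread} applies to each level set of $\fs$ in $\Theta$. Thus
\[
\int_\Theta2^{\beta\fs(\theta)/2}\,d\nu(\theta)\le C\sum_{j\ge0}2^{-\beta j/2}\le4C/\beta.
\]
For fixed $\theta\in\spt\nu$, the quantity $1_\Theta(\theta)2^{\beta\fs(\theta)/2}$ is a product of independent factors, one for each $Q$. The mean of this factor is $(1+2^{\beta/2})/2\ge2^{\beta/4}$ on $Q\cap S_Q$, is $1/2$ on $3Q\setminus S_Q$, and is $1$ elsewhere. Therefore
\[
\int2^\phi\,d\nu\le4C/\beta,\qquad\text{where }\phi=\sum_{Q\in\mathcal Q}\bigl(\tfrac\beta41_{Q\cap S_Q}-1_{3Q\setminus S_Q}\bigr).
\]
Flatness gives $\int\phi\,d\sigma\ge\frac\beta8\sum_Q\sigma(Q)$. Now apply \eqref{eq:gibbs}.
\end{proof}

\subsection{Smoothing}

A function $f\ge0$ is \emph{$\Lambda$-log-Lipschitz} if $f(w)\le e^{\Lambda|w-w'|}f(w')$ for all $w,w'$. Convolution with a positive measure preserves this property. Let $U_j$, $j\in\Z$, be independent random vectors in $\R^k$ with density proportional to $e^{-|u|}$, independent of all other data, and put
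\[
N_b=\sum_{j\ge b}2^{-j}U_j.
\]
For a bounded random vector $W$, any conditional density of $W+N_b$ is $2^b$-log-Lipschitz. In particular, $\|\nabla g[W+N_b|Y]\|\le2^b$. We measure the non-uniformity of $W$ at scale $2^{-b}$ by
\[
\zeta_b(W|Y)=\sh(W+N_b|Y)-\sh(W+N_{b+1}|Y)=\sI(U_b;W+N_b,Y).
\]
It is nonnegative, does not decrease when $Y$ is enlarged, and is unchanged if a function of $Y$ is added to $W$. Set also
\[
\cE_b(g)=\int\min\{1,4^{-b}|\xi|^2\}\,|\hat g(\xi)|^2\,d\xi.
\]

\begin{lemma}\label{lem:smooth}
Let $g=g[W+N_b|Y]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $4^{-b}\,\E\|\nabla g\|^2\le\zeta_b(W|Y)$.
\item $\zeta_{b-1}(W|Y)\lesssim\E\,\cE_b(g)\le1$.
\item Let $N'$ have the law of $N_{b'}$ and be independent of $(W,Y_1,Y_2)$. If $W^\circ$ is a function of $Y_1$, then $\sI(W+N';Y_2|Y_1)\le2^{b'}\E|W-W^\circ|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=g^2$. For (i), differentiating the density of $2^{-b}U_b$ gives
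\[
\nabla\log f(w)=-2^b\,\E\bigl[U_b/|U_b|\ \big|\ W+N_b=w,\,Y\bigr].
\]
The unit vector $U_b/|U_b|$ has mean zero. Pinsker's inequality therefore yields $4\E\|\nabla g\|^2=\E\int f|\nabla\log f|^2\le2\cdot4^b\zeta_b(W|Y)$.

For (ii), let $h=2^{1-b}U_{b-1}$. Mutual information is at most the mean relative entropy to any fixed density, so $\zeta_{b-1}(W|Y)\le\E\,\sD(\tau_hf\|f)$. By \eqref{eq:Phi}, the log-Lipschitz property and Plancherel,
\[
\sD(\tau_hf\|f)\lesssim(1+2^b|h|)\|\tau_hg-g\|^2\lesssim(1+2^b|h|)^3\cE_b(g).
\]
Average over $h$. For (iii), let $\varphi$ be the density of $N'$. Then
\[
\sI(W+N';Y_2|Y_1)\le\sI(W+N';W|Y_1)\le\E\,\sD(\tau_W\varphi\|\tau_{W^\circ}\varphi)\le2^{b'}\E|W-W^\circ|.\qedhere
\]
\end{proof}

\subsection{Random rounding and exact incidences}\label{s:rounding}

Let $\theta$ be a bounded random element of $\bG$. Translate the dyadic grid of $\bG$ by an independent uniform element of the unit cube. For $e\ge0$, let $Q_e$ be the cube of side $2^{-e}$ containing $\theta$, and let $\theta_e$ be its corner. Then
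\[
\theta-\theta_e=\sum_{j>e}2^{-j}\epsilon_j,
\]
where the $\epsilon_j$ are uniform in $\{0,1\}^{k\times(d-k)}$, independent of each other and of the original data. Conditioning on $\theta_e$ restricts the law of the data to the event $\{\theta\in Q_e\}$, and conditioning further on coarser roundings changes nothing. Given $\theta_e$, the finer grids are known, and $\theta_{e+1}$ has $2^{k(d-k)}$ possible values.

Suppose now that $p=(x,y)$ is a random point, jointly distributed with $\theta$. Choose $z$ uniformly in the dyadic $\delta$-cube containing $\pi_\theta(p)$, and put $x'=z-\theta y$. Thus $(x',y)$ lies exactly on the plane $(\theta,z)$. We call $X=(p,x')$ the \emph{adjusted point}. Given $p$, the vector $x'$ lies in a cube of side $2\delta$. Given $(p,\theta)$, it is uniform on a cube of side $\delta$. Hence
\begin{equation}\label{eq:adjust}
\sI(\theta;X|p)\le k\log2,\qquad z-\theta\bar y=x'+\theta(y-\bar y)\quad(\bar y\in\R^{d-k}).
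\end{equation}
We write $\sigma_X$ for the conditional law of $\theta$ given a random variable $X$. By \eqref{eq:adjust} and the chain rule, $\E\,\sD(\sigma_X\|\nu_p)\le\E\,\sD(\sigma_p\|\nu_p)+k\log2$ for any probability measures $\nu_p$.

\section{A two-point entropy inequality}

\subsection{Statement}

Let $\theta\in\bG$ and $W_1,W_2\in\R^k$ be bounded random variables, and let $X$ be another random variable. Assume that
\begin{equation}\label{eq:setting}
W_1=\psi(X,\theta),\qquad W_2=W_1+\theta v,
\end{equation}
where $\psi$ is $1$-Lipschitz in $\theta$, and $v\in\R^{d-k}$ is a fixed vector with $1/2\le|v|_\infty\le4$. For each value of $X$, let $\nu_X$ be compactly supported and $(\delta,\beta,C)$-spread-out of width $\eta$. Define
\[
\gamma_i(b,e)=\sH(\theta_{e+1}\,|\,\theta_e,W_i+N_b).
\]
This is the uncertainty in the next digit of $\theta$ when $W_i$ is known to precision $2^{-b}$. It is non-increasing in $b$. Given $L\in\N$, put
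\[
Z=\sum_{b=0}^{n-1}\zeta_b(W_1|\theta_{b+L}),\qquad
\Delta=\sum_{i=1}^2\sum_{e=0}^{n+L-1}\bigl[\gamma_1(e-2L,e)-\gamma_i(e,e)\bigr].
\]
Recall $\kappa$ and $\Gamma$ from \eqref{eq:kappa}.

\begin{proposition}\label{prop:two}
If $n\ge1$ and $2^L\kappa^2/n$ is sufficiently large in terms of $d$, then $\Delta\ge-1$ and
\[
Z\lesssim\Gamma\bigl(2+\log C+\E\,\sD(\sigma_X\|\nu_X)+\Delta\bigr).
\]
\end{proposition}

\subsection{The estimate at one scale}

Fix $b\ge0$, and let $R=W_1+N'$, where $N'$ is an independent copy of $N_{b-L}$. Thus $R$ is a very coarse observation of $W_1$. For $e\ge b$, both $W_1+N_b$ and $W_2+N_b-\theta_ev$ approximate $W_1$ with mean error $O(2^{-b})$. Lemma \ref{lem:smooth}(iii) gives $\sI(R;\theta_{e+1}|\theta_e,W_i+N_b)\le C_d2^{-L}$. Consequently, for $b\le e\le b+L$,
\begin{equation}\label{eq:iota}
\begin{split}
\sI(\theta_{e+1};W_i+N_b\,|\,\theta_e,R)&\le\gamma_1(b-L,e)-\gamma_i(b,e)+C_d2^{-L}\\
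&\le\gamma_1(e-2L,e)-\gamma_i(e,e)+C_d2^{-L}=:\iota_i(e).
\end{split}
\end{equation}
Taking $b=e$ shows that $\iota_i(e)\ge0$. By the assumption on $L$,
\begin{equation}\label{eq:iotasum}
0\le\sum_{i=1}^2\sum_{e=0}^{n+L-1}\iota_i(e)\le\Delta+1.
\end{equation}

\begin{lemma}\label{lem:one}
Let $j_0\ge1$ and $j=2j_0+\lceil\log_2(1/\kappa)\rceil\le L$. Write
\[
\omega_b=\zeta_b(W_1|\theta_{b+L})+2^{-L},\qquad\iota=\sum_{i=1}^2\sum_{e=b}^{b+j-1}\iota_i(e).
\]
Then, with an implicit constant independent of $j_0$,
\[
\zeta_{b-1}(W_1|\theta_b)\lesssim\Prob(Q_{b+j_0}\text{ is flat for }\sigma_X)+2^{-j_0}\omega_b+4^{j_0}\kappa^{-1}(\iota+4^{-L}).
\]
\end{lemma}

\begin{proof}
Let $Y=(\theta_b,R)$ and $\theta'=\theta_{b+j}$, and define
\[
g_i=g[W_i+N_b|Y],\qquad g_i'=g[W_i+N_b|Y,\theta'],\qquad g^+=g[W_1+N_b|\theta_{b+L},R].
\]
Note that $g^+$ also equals $g[W_1+N_b|Y,\theta',\theta_{b+L}]$. By the chain rule and \eqref{eq:iota},
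\begin{equation}\label{eq:close}
\E\|g_i-g_i'\|^2\le\sI(\theta';W_i+N_b|Y)\le\iota.
\end{equation}
By Lemma \ref{lem:smooth}(iii), $\sI(U_b;R\,|\,W_1+N_b,\theta_{b+L})\lesssim2^{-L}$. Together with \eqref{eq:convex} and Lemma \ref{lem:smooth}(i), this gives
\begin{equation}\label{eq:fisher}
4^{-b}\E\|\nabla g_1\|^2\le4^{-b}\E\|\nabla g^+\|^2\le\zeta_b(W_1|\theta_{b+L},R)\lesssim\omega_b.
\end{equation}
By Lemma \ref{lem:smooth}(ii), it suffices to bound $\E\,\cE_b(g_1)$.

\emph{Step 1: approximate invariance.} We compare the conditional laws, given $(Y,\theta')$, of
\[
W_1+\theta v+N_b,\qquad W_1+\theta_{b+L}v+N_b,\qquad W_1+\theta'v+N_b.
\]
For the first two, use \eqref{eq:convex} to condition also on $\theta$ and $\theta_{b+L}$. The two laws then differ by a translation of size $O(2^{-b-L})$, and the relevant gradient has norm at most $2^b$. For the last two, condition also on $\theta_{b+L}$. The square roots of the densities are then translates of $g^+$ at distance $O(2^{-b-j})$ from each other. Hence
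\[
\E\|g_2'-\tau_{\theta'v}g_1'\|^2\lesssim4^{-L}+4^{-j}\omega_b.
\]
Replace $g_i'$ by $g_i$ using \eqref{eq:close}, and then $\theta'$ by $\theta$ using \eqref{eq:fisher}. We obtain
\begin{equation}\label{eq:invariance}
\E\|g_2-\tau_{\theta v}g_1\|^2\lesssim\iota+4^{-L}+4^{-j}\omega_b.
\end{equation}

\emph{Step 2: cubes that are not flat.} Put $r=2^{-b-j_0}$. Let $\mathcal G$ be the event that $Q_{b+j_0}$ is not flat for $\sigma_X$ and $3Q_{b+j_0}\subset Q_b$. We claim that, for a small $c=c(d)>0$,
\begin{equation}\label{eq:variance}
\Var(e^{-i\xi\cdot\theta v}\,|\,Y)\gtrsim\kappa r^2|\xi|^2\,\Prob(\mathcal G|Y),\qquad0<|\xi|\le c/r.
\end{equation}
Let $Q$ be a cube of side $r$ and let $u\in\mathbb C$. The phase $\xi\cdot\theta v$ varies by at most $1$ on $3Q$. So the set of $\theta\in3Q$ with $|e^{-i\xi\cdot\theta v}-u|<c\eta r|\xi|$ lies in $H(\eta r/2)$, for some level set $H$ of the phase. This level set is a model hyperplane. If $Q$ is not flat for $\sigma_X$, it follows that
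\[
\int_{3Q}|e^{-i\xi\cdot\theta v}-u|^2\,d\sigma_X(\theta)\gtrsim\kappa r^2|\xi|^2\sigma_X(Q).
\]
By \eqref{eq:setting}, the density of $R$ given $(X,\theta)$ is $2^{b-L}$-log-Lipschitz in $\theta$. Thus the law of $\theta$ given $(X,Y)$ is comparable, up to constant factors, to the normalized restriction of $\sigma_X$ to $Q_b$. Summing over the non-flat grid cubes with $3Q\subset Q_b$, whose triples have bounded overlap, we get
\[
\E\bigl[|e^{-i\xi\cdot\theta v}-u|^2\,\big|\,X,Y\bigr]\gtrsim\kappa r^2|\xi|^2\,\Prob(\mathcal G|X,Y).
\]
Take $u=\E[e^{-i\xi\cdot\theta v}|Y]$ and average over $X$ to obtain \eqref{eq:variance}.

Since $g_1$ and $g_2$ are determined by $Y$, Plancherel gives
\[
\E\bigl[\|g_2-\tau_{\theta v}g_1\|^2\,\big|\,Y\bigr]\ge\int|\hat g_1(\xi)|^2\Var(e^{-i\xi\cdot\theta v}|Y)\,d\xi.
\]
The frequencies $|\xi|>c/r$ contribute $O(r^2\|\nabla g_1\|^2)$ to $\cE_b(g_1)$. Combining \eqref{eq:fisher}, \eqref{eq:invariance} and \eqref{eq:variance}, and using $4^{j_0-j}\kappa^{-1}\le4^{-j_0}$, we conclude that
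\[
\E[1_{\mathcal G}\,\cE_b(g_1)]\lesssim4^{j_0}\kappa^{-1}(\iota+4^{-L})+4^{-j_0}\omega_b.
\]

\emph{Step 3: cubes near the boundary.} The event $\mathcal B=\{3Q_{b+j_0}\not\subset Q_b\}$ depends only on $\epsilon_{b+1},\dots,\epsilon_{b+j_0}$. It has probability $O(2^{-j_0})$, is determined by $(Y,\theta')$, and is independent of $g^+$. Since $\cE_b(g_1)\le2\|g_1-g_1'\|^2+2\cdot4^{-b}\|\nabla g_1'\|^2$, we deduce from \eqref{eq:convex}, \eqref{eq:close} and \eqref{eq:fisher} that
\[
\E[1_{\mathcal B}\,\cE_b(g_1)]\lesssim\iota+4^{-b}\E\bigl[1_{\mathcal B}\|\nabla g^+\|^2\bigr]\lesssim\iota+2^{-j_0}\omega_b.
\]
Outside $\mathcal G\cup\mathcal B$ the cube $Q_{b+j_0}$ is flat, and there we use $\cE_b(g_1)\le1$.
\end{proof}

\subsection{Summing over scales}

\begin{proof}[Proof of Proposition \ref{prop:two}]
The bound $\Delta\ge-1$ is contained in \eqref{eq:iotasum}. By the symmetry of mutual information,
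\[
\zeta_b(W_1|\theta_{e+1})-\zeta_b(W_1|\theta_e)=\gamma_1(b,e)-\gamma_1(b+1,e).
\]
Sum over $0\le b<n$ and $b<e<b+L$. For fixed $e$, the right side telescopes to at most $\iota_1(e)$. Hence
\[
Z\le\sum_{b=1}^n\zeta_{b-1}(W_1|\theta_b)+\Delta+1.
\]
Apply Lemma \ref{lem:one} to each term. We have $\sum_{b=1}^n\omega_b\le Z+O(1)$, and each $\iota_i(e)$ occurs for at most $j$ values of $b$. By Lemma \ref{lem:flat}, applied for each value of $X$ and each translate of the grid, the probabilities of flatness add up to
\[
\lesssim j_0+\beta^{-1}\bigl(\log(4C/\beta)+\E\,\sD(\sigma_X\|\nu_X)\bigr).
\]
Choose $j_0=j_0(d)$ so large that the resulting term $O(2^{-j_0}Z)$ is at most $Z/2$. Then $j\le L$ by our assumption on $L$. The proposition follows, since $j/\kappa\lesssim\Gamma$ and $\beta^{-1}\log(4/\beta)\lesssim\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:furst}}

In this section, implicit constants may also depend on $\beta$.

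\subsection{Reduction to Katz--Tao sets}

Suppose that $P$ is $(\delta,t,C)$-Frostman, and let $P'$ be a maximal $(\delta,t,1)$-Katz--Tao subset. By maximality, every point of $P$ lies in a dyadic cube $Q$, of some side $r$, with $|P'\cap Q|\ge\frac12(r/\delta)^t$. Summing the Frostman bound over the maximal cubes of this kind gives $|P'|\ge\delta^{-t}/(2C)$.

It is therefore enough to treat $(\delta,k,C)$-Katz--Tao sets. Since $|\cF(P,\Theta)|_\delta\ge M$ and $|P|\le(2/\delta)^d$, we may also assume that $n$ is large and $C\le\delta^{-1}$. Set $L=\lceil2\log_2n\rceil$, so that Proposition \ref{prop:two} applies.

A \emph{plane} will now mean a pair $F=(\theta,J)$ with $J\in\cD_\delta(\R^k)$ for which
\[
P(F)=\{p\in P:\theta\in\Theta(p),\ \pi_\theta(p)\in J\}
\]
is nonempty. There are exactly $|\cF(P,\Theta)|_\delta$ planes. The points of $P(F)$ have distinct $y$-coordinates.

\subsection{Predictors}

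\begin{definition}
A \emph{predictor of level $a$} is a Borel family of probability vectors $q_e(\,\cdot\,|\theta_e,\bar y,w)$ on the possible values of $\theta_{e+1}$, for $0\le e<n+L$, $\bar y\in\R^{d-k}$ and $w\in\R^k$, whose entries are $2^{a+e-L}$-log-Lipschitz in $w$. Its \emph{cost} on a plane $F=(\theta,J)$ at $\bar y$ is
\[
\E\sum_{e=0}^{n+L-1}-\log q_e(\theta_{e+1}|\theta_e,\bar y,z-\theta\bar y),
\]
where the expectation is over the rounding and a uniform $z\in J$.

A \emph{stage} $(\cL,a,T,G)$ consists of a set $\cL$ of planes, an integer $T\ge1$, a predictor of level $a\ge-1$, and a dyadic cube $I(F)\subset\R^{d-k}$ of side $2^{-a}$ for each $F\in\cL$. We require, for every $F\in\cL$, that at least $T$ points of $P(F)$ have $y\in I(F)$, and that the cost on $F$ at the corner $\bar y$ of $I(F)$ is at most $G$.
\end{definition}

A stage gives upper bounds for entropies, as follows. Let $F$ be any random element of $\cL$. Suppose that, for each $e$, a random variable $Y_e$ determines $\bar y$, and that $(\theta_e,Y_e)$ determines a vector $w_e$ with $\E|w_e-(z-\theta\bar y)|\lesssim2^{-a-e}$. Entropy is at most cross-entropy, and replacing $w_e$ by $z-\theta\bar y$ costs $O(2^{-L})$ per term. Therefore
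\begin{equation}\label{eq:code}
\sum_{e=0}^{n+L-1}\sH(\theta_{e+1}|\theta_e,Y_e)\le\E\sum_{e=0}^{n+L-1}-\log q_e(\theta_{e+1}|\theta_e,\bar y,w_e)\le G+O(1).
\end{equation}

\begin{lemma}\label{lem:lower}
If a stage satisfies $|\cL|T\ge e^{-K}|P|M$, then $G\ge\log M-K-O(1)$.
\end{lemma}

\begin{proof}
Choose $F\in\cL$ uniformly, and then $p$ uniformly among $T$ points of $P(F)$ above $I(F)$. The pair $(p,\theta)$ determines $F$, so it is uniform on $|\cL|T$ values. Hence $\sH(\theta|p)\ge\log M-K$. Let $X$ be the adjusted point, and apply \eqref{eq:code} with $Y_e=X$ and $w_e=x'+\theta_e(y-\bar y)$. Since $\theta_{n+L}$ determines the lattice point $\theta$, the left side of \eqref{eq:code} is $\sH(\theta|\theta_0,X)$. By \eqref{eq:adjust} and the boundedness of $\theta$, this is at least $\sH(\theta|p)-O(1)$.
\end{proof}

\subsection{Two clusters on each plane}

\begin{lemma}\label{lem:split}
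Let $S\subset\delta\Z^{d-k}$ be a set of $T\ge2^{10dL}$ points in a dyadic cube $I$ of side $2^{-a}\le2$. There are an integer $s\in(a+2L,n]$ and dyadic cubes $I_1,I_2\subset I$ of side $2^{-s-L}$, each containing at least $2^{-10dL}T$ points of $S$, whose corners satisfy $1/2\le2^s|\bar y_1-\bar y_2|_\infty\le4$.
\end{lemma}

\begin{proof}
Let $S'$ be the part of $S$ in a most populated subcube of side $2^{-a-2L}$. Then $|S'|\ge2^{-2dL}T\ge2$. For some $s\in(a+2L,n]$, at least $|S'|^2/(2n)$ ordered pairs in $S'$ have $\ell^\infty$-distance in $[2^{-s},2^{1-s})$. Join two dyadic cubes of side $2^{-s-L}$ if they contain such a pair. Each cube is joined to at most $2^{d(L+3)}$ others. Let $T'$ be the largest value of $\min\{|S'\cap I_1|,|S'\cap I_2|\}$ over joined cubes. Counting pairs gives $|S'|^2/(2n)\le2T'\,2^{d(L+3)}|S'|$, so $T'\ge2^{-10dL}T$.
\end{proof}

\subsection{Improving the predictor}

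\begin{proposition}\label{prop:step}
There is $A_0=A_0(d,\beta)\ge1$ with the following property. Let $K\ge L+\log C$, and let $(\cL,a,T,G)$ be a stage with $|\cL|T\ge e^{-K}|P|M$ and $T\ge e^{A_0L}$. Then there is a stage $(\cL',a',T',G')$ with $|\cL'|\ge e^{-A_0L}|\cL|$, $T'\ge e^{-A_0L}T$ and
\begin{equation}\label{eq:step}
G'-\log M+\log T\le A_0(K+G-G').
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:split} on each plane of $\cL$, and put $T'=\lceil2^{-10dL}T\rceil$. There is $\cL_1\subset\cL$ with $|\cL_1|\ge e^{-O(L)}|\cL|$ on which $s$ and $v=2^s(\bar y_1-\bar y_2)$ are constant. Choose $F=(\theta,J)\in\cL_1$ uniformly, $p$ uniformly among $T'$ points of $P(F)$ above $I_1$, and $z\in J$ uniformly. Let $X$ be the adjusted point, and set
\[
W_i=2^s(z-\theta\bar y_i).
\]
The corner $\bar y_1$ is a function of $p$, and it determines $\bar y_2$ and the corner $\bar y$ of $I(F)$. By \eqref{eq:adjust}, condition \eqref{eq:setting} holds. Let $\nu_X$ be the uniform measure on $\Theta(p)$. As in Lemma \ref{lem:lower},
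\[
\E\,\sD(\sigma_X\|\nu_X)\le\log(2M)-\sH(\theta|p)+O(1)\lesssim K.
\]
We apply Proposition \ref{prop:two} conditionally on $\bar y_1$, and average. \emph{For the rest of the proof, all entropies, including $\gamma_i$, $Z$ and $\Delta$, are conditioned on $\bar y_1$.} Thus
\begin{equation}\label{eq:Zbound}
\Delta\ge-1,\qquad Z\lesssim K+\Delta.
\end{equation}

\emph{Step 1: the old predictor.} Since $s>a+2L$, the vector
\[
w_e=2^{-s}(W_1+N_{e-2L})+\theta_e(\bar y_1-\bar y)
\]
approximates $z-\theta\bar y$ with mean error $O(2^{-a-e})$. By \eqref{eq:code}, $\sum_e\gamma_1(e-2L,e)\le G+O(1)$. Put
\[
G_i=\sum_{e=0}^{n+L-1}\gamma_i(e,e),\qquad G'=\min\{G_1,G_2\}+1.
\]
Then $\Delta\le2(G-G')+O(1)$. By \eqref{eq:Zbound}, we have $G-G'\ge-O(1)$ and
\begin{equation}\label{eq:Zdrop}
Z\lesssim K+G-G'.
\end{equation}

\emph{Step 2: the new predictor.} Let $i$ attain the minimum in the definition of $G'$. With $\varphi_e$ the density of $N_e$, define
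\[
q_e'(\,\cdot\,|\theta_e,\bar y_i,w)=\int\Prob(\theta_{e+1}=\,\cdot\,|\,\theta_e,\bar y_i,W_i+N_e=u)\,\varphi_e(u-2^sw)\,du.
\]
For values of $(\theta_e,\bar y_i)$ that do not occur, use the uniform vector. This is $2^{s+e}$-log-Lipschitz in $w$, so it is a predictor of level $a'=s+L$. By Jensen's inequality, its cost at $\bar y_i$, averaged over $\cL_1$, is at most $G_i=O(n)$. Costs are nonnegative. By Markov's inequality, the cost is at most $G'$ on a subset $\cL'\subset\cL_1$ of proportion $\gtrsim1/n$. With the cubes $I_i$, we obtain the new stage.

\emph{Step 3: counting planes.} For each $b$,
\begin{multline*}
\sh(W_1+N_b|\theta_{b+L})-\sh(W_1+N_{b+1}|\theta_{b+L+1})\\
=\zeta_b(W_1|\theta_{b+L})+\sH(\theta_{b+L+1}|\theta_{b+L})-\gamma_1(b+1,b+L).
\end{multline*}
Sum over $0\le b<n$, and use $\gamma_1(b+1,b+L)\ge\gamma_1(b+L,b+L)$. This gives
\[
\sh(W_1+N_0|\theta_L)-\sh(W_1+N_n|\theta)\le Z+\sH(\theta)-G_1+O(L).
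\]
Let $\lfloor W_1\rfloor\in\Z^k$ be the integer part of $W_1$. We have $\sI(\theta;\theta_L)=O(L)$ and $\sH(\lfloor W_1\rfloor\,|\,W_1+N_0)=O(1)$, so the first term on the left is at least $\sH(\lfloor W_1\rfloor)-O(L)$. Given $F$, the vector $W_1+N_n$ has standard deviation $O(2^s\delta)$. Hence $\sh(W_1+N_n|\theta)\le\sH(J|\theta)+k\log(2^s\delta)+O(1)$. It follows that
\begin{equation}\label{eq:many}
\sH(F\,|\,\lfloor W_1\rfloor)\ge\sH(F)-\sH(\lfloor W_1\rfloor)\ge G_1-Z+k\log(2^{-s}/\delta)-O(L).
\end{equation}

On the other hand, once $\bar y_1$ and $\lfloor W_1\rfloor$ are fixed, the $T'$ chosen points of $F$ lie in a fixed ball of radius $O(2^{-s})$. This ball contains $O(C(2^{-s}/\delta)^k)$ points of $P$, each on fewer than $2M$ planes. Therefore
\[
\sH(F\,|\,\lfloor W_1\rfloor)\le\log(CM/T')+k\log(2^{-s}/\delta)+O(1).
\]
Comparing with \eqref{eq:many} gives $G'-\log M+\log T\le Z+O(K)$. Now \eqref{eq:step} follows from \eqref{eq:Zdrop}.
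\end{proof}

\subsection{Conclusion of the proof}

We have $\sum_F|P(F)|\ge|P|M$. By dyadic pigeonholing, there are $T_0$ and a set $\cL_0$ of planes, each with at least $T_0$ points, such that $|\cL_0|T_0\ge e^{-L}|P|M$. With $a=-1$, $I(F)=[0,2)^{d-k}$ and the uniform predictor, this is a stage of cost $O(n)$. Set
\[
m=\lceil(A_0+1)L\rceil,\qquad K=\log C+L+2A_0Lm\lesssim\log C+\log^2n.
\]
We claim that $\log T_0<(A_0+3)K$. This proves the theorem, because $|\cF(P,\Theta)|_\delta\ge|\cL_0|\ge e^{-L}|P|M/T_0$.

Suppose otherwise. Then Proposition \ref{prop:step} can be applied $m$ times with this fixed $K$, and every stage obtained satisfies $|\cL|T\ge e^{-K}|P|M$ and $\log T\ge(A_0+2)K$. Let $E_j$ be the value of $G-\log M+2K$ after $j$ steps. By Lemma \ref{lem:lower}, $E_j\ge1$. By \eqref{eq:step}, $E_{j+1}\le A_0(E_j-E_{j+1})$. Since $E_0=O(n)$,
\[
1\le E_m\le\Bigl(\frac{A_0}{A_0+1}\Bigr)^mE_0\lesssim e^{-L}n\le1/n.
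\]
This is false for large $n$.\qed

\section{Proof of Theorem \ref{thm:Lp}}

Let $\nu$ and $\lambda$ be as in the theorem, and write $\alpha=(1+\lambda)/2\in(1/2,1]$.

\subsection{A bilinear estimate}

Fix an integer $s$ with $2^{-s}\sim c_1\kappa$, where $c_1=c_1(d)$ is small. The next estimate needs no non-concentration assumption on $\mu_1$ or $\mu_2$.

\begin{proposition}\label{prop:bilinear}
Let $\mu_1,\mu_2$ be probability measures on dyadic cubes of side $2^{-s}$ in $\R^d$ whose corners $(\bar x_i,\bar y_i)$ satisfy $1/2\le|\bar y_1-\bar y_2|_\infty\le4$. Then
\[
B:=\int\sum_{J\in\cD_\delta(\R^k)}\bigl(\pi_\theta\mu_1(J)\,\pi_\theta\mu_2(J)\bigr)^\alpha\,d\nu(\theta)\le3C\delta^{k\lambda}.
\]
\end{proposition}

\begin{proof}
By Cauchy--Schwarz, $B\le1$. We may thus assume that $n\ge1$ and $B>0$.

\emph{Step 1: passing to entropy.} Write $a_i=\pi_\theta\mu_i(J)$. Choose $(\theta,J)$ with density $(a_1a_2)^\alpha/B$ with respect to the product of $\nu$ and counting measure. Given $(\theta,J)$, choose independently a uniform $z\in J$ and points $p_i$ distributed as $\mu_i$ conditioned on $\pi_\theta^{-1}(J)$.

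Let $K_i$ be the relative entropy of the law of $(p_i,\theta)$ with respect to $\mu_i\times\nu$, and let $K=K_1+K_2$. Let $K_0$ be the relative entropy of the law of $\theta$ with respect to $\nu$, so $K_0\le K/2$. The law of $(p_i,\theta)$ has density $(a_1a_2)^\alpha/(Ba_i)$. Hence $K<\infty$ and
\[
K=\lambda\,\E\log(a_1a_2)-2\log B,\qquad K_0-\sH(J|\theta)=\alpha\,\E\log(a_1a_2)-\log B.
\]
Eliminating the expectation, we find
\begin{equation}\label{eq:dual}
\log B=\lambda K_0-\lambda\sH(J|\theta)-\alpha K\le-\lambda\sH(J|\theta)-K/2.
\end{equation}
Put $\Lambda=k\log(1/\delta)-\sH(J|\theta)=-\sh(z|\theta)$. It suffices to prove that
\begin{equation}\label{eq:goal}
\Lambda\lesssim\Gamma(1+\log C+K).
\end{equation}
Indeed, for $\lambda\le c/\Gamma$, this and \eqref{eq:dual} give $\log(B\delta^{-k\lambda})\le\lambda\Lambda-K/2\le1+\log C$.

Let $Z^*=\sum_{b\ge0}\zeta_b(z|\theta)$. Given $\theta$, the point $z$ lies in a ball of radius $O(1)$, so $\sh(z+N_0|\theta)=O(1)$. Also $\sh(z+N_b|\theta)\ge-\Lambda$ for all $b$, and $\sh(z+N_n|\theta)\le-\Lambda+O(1)$. Telescoping gives
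\begin{equation}\label{eq:Zstar}
\Lambda-O(1)\le\sum_{b=0}^{n-1}\zeta_b(z|\theta)\le Z^*\le\Lambda+O(1).
\end{equation}

Let $X_i$ be the adjusted points, and set $W_i=z-\theta\bar y_i$. Then \eqref{eq:setting} holds with $X=X_1$ and $v=\bar y_1-\bar y_2$. By \S\ref{s:rounding},
\[
\sI(X_i;\theta)\le\E\,\sD(\sigma_{X_i}\|\nu)\le K_i+O(1).
\]
Apply Proposition \ref{prop:two} and let $L\to\infty$. Mutual information is continuous along increasing filtrations, so $\zeta_b(W_1|\theta_{b+L})\to\zeta_b(z|\theta)$. Using \eqref{eq:Zstar}, we obtain
\begin{equation}\label{eq:almost}
Z^*\lesssim\Gamma\Bigl(1+\log C+K+\sum_{i=1}^2\sum_{e\ge0}\sI(\theta_{e+1};W_i+N_e|\theta_e)\Bigr).
\end{equation}

\emph{Step 2: comparing $W_i$ with the point.} Fix $i$ and omit it from the notation. By \eqref{eq:adjust}, $W=x'+\theta(y-\bar y)$. Let $\widetilde W=x'+\theta_e(y-\bar y)$, which is a function of $(X,\theta_e)$. Let $f$ and $\tilde f$ be the densities of $W+N_e$ and $\widetilde W+N_e$ given $(\theta_e,\theta_{e+1})$. Let $q$ be the density of $\widetilde W+N_e$ given $\theta_e$ alone.

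Since $|W-\widetilde W|\lesssim2^{-e}$, we have $f\sim\tilde f$. For $u\sim1$ and $t\ge0$, formula \eqref{eq:Phi} gives $\Phi(ut)\lesssim\Phi(t)+t(\sqrt u-1)^2$; to see this, treat $t\le4$ and $t\ge4$ separately. Taking $u=f/\tilde f$ and $t=\tilde f/q$ yields
\begin{equation}\label{eq:triangle}
\sI(\theta_{e+1};W+N_e|\theta_e)\le\E\,\sD(f\|q)\lesssim\E\,\sD(\tilde f\|q)+\E\bigl\|f^{1/2}-\tilde f^{1/2}\bigr\|^2.
\end{equation}
The first term on the right is at most $\sI(\theta_{e+1};X|\theta_e)$. Its sum over $e$ is therefore at most $\sI(\theta;X)\le K+O(1)$.

For the second term, let $y_l$ be the corner of the dyadic $2^{-l}$-cube containing $y$, and put
\[
W^{(l)}=W-(\theta-\theta_e)(y_l-\bar y),\qquad l\ge s.
\]
Then $W^{(s)}=W$, and $W^{(l)}\to\widetilde W$ uniformly. Given $(\theta,\theta_e,\theta_{e+1},y_l)$, the vectors $W^{(l)}$ and $W^{(l-1)}$ are translates of $z$ at distance $O(2^{-e-l})$ from each other. By \eqref{eq:convex}, Lemma \ref{lem:smooth}(i) and Cauchy--Schwarz,
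\[
\E\bigl\|f^{1/2}-\tilde f^{1/2}\bigr\|^2\lesssim\Bigl(\sum_{l>s}2^{-l}\zeta_e(z|\theta,y_l)^{1/2}\Bigr)^2\le2^{-s}\sum_{l>s}2^{-l}\zeta_e(z|\theta,y_l).
\]
Telescoping in $e$ shows that $\sum_{e\ge0}\zeta_e(z|\theta,y_l)\le Z^*+\sH(y_l)\le Z^*+d(l-s)$. So the second terms in \eqref{eq:triangle} add up to $O(4^{-s}(Z^*+1))$.

Inequality \eqref{eq:almost} now becomes $Z^*\lesssim\Gamma(1+\log C+K+4^{-s}Z^*)$. Since $Z^*<\infty$ and $\Gamma4^{-s}\lesssim c_1^2$, the last term can be absorbed. This proves \eqref{eq:goal}.
\end{proof}

\subsection{From bilinear to linear}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Let $\theta\in\spt\nu$. Two points of $\pi_\theta^{-1}(J)$ satisfy $|p_1-p_2|\le C_d\max\{\delta,|y_1-y_2|_\infty\}$. For $0\le a\le n$, let $\mathcal W_a$ consist of the pairs of dyadic cubes of side $2^{-a-s}$ that contain points $p_1,p_2$ satisfying this inequality, with $|y_1-y_2|_\infty\in[2^{-a},2^{1-a})$. Let $\mathcal W_*$ consist of the pairs of dyadic $\delta$-cubes at distance at most $C_d\delta$. The products $Q_1\times Q_2$ over all these pairs cover $([0,1]^d\cap\pi_\theta^{-1}(J))^2$. Since $\alpha\le1$,
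\[
\pi_\theta\mu(J)^{1+\lambda}\le\sum_{(Q_1,Q_2)}\bigl(\pi_\theta(\mu|_{Q_1})(J)\,\pi_\theta(\mu|_{Q_2})(J)\bigr)^\alpha.
\]
Sum over $J$ and integrate in $\theta$. For a pair in $\mathcal W_a$, dilate by $2^a$ and apply Proposition \ref{prop:bilinear} at scale $2^a\delta$, where $\nu$ is still spread-out. The pair contributes at most $3C(2^a\delta)^{k\lambda}(\mu(Q_1)\mu(Q_2))^\alpha$. Each cube belongs to $O(2^{ds})=O(\kappa^{-d})$ such pairs. Hence $\mathcal W_a$ contributes
\[
\lesssim C\kappa^{-d}(2^a\delta)^{k\lambda}\sum_{Q\in\cD_{2^{-a}}}\mu(Q)^{1+\lambda}.
\]
By Cauchy--Schwarz, a pair in $\mathcal W_*$ contributes at most $(\mu(Q_1)\mu(Q_2))^\alpha$. These terms add up to $O(\sum_{Q\in\cD_\delta}\mu(Q)^{1+\lambda})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:discrete}]
Apply \eqref{eq:Lp} with $\lambda=c/\Gamma$ to the uniform probability measures $\mu$ on $P$ and $\nu$ on $\Theta$. Use $\mu(Q)\le Cr^t$ and Markov's inequality. Outside a proportion $1/C$ of $\Theta$, we get
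\[
\sum_J\pi_\theta\mu(J)^{1+\lambda}\lesssim_\beta C^3S\,\delta^{\lambda\min\{t,k\}}.
\]
By H\"older's inequality, the left side is at least $\mu(P')^{1+\lambda}|\pi_\theta(P')|_\delta^{-\lambda}$.
\end{proof}

\section{Examples and applications}

\subsection{Continuous results and the proof of Theorem \ref{thm:positive}}\label{s:continuous}

Call $\nu$ \emph{spread-out} if, for some $\beta$ and $C$, it is $(\delta,\beta,C)$-spread-out for every dyadic $\delta$.

\begin{corollary}\label{cor:continuous}
Let $\nu$ be a spread-out measure on $\bG$. There is $\lambda>0$ such that, if $\mu$ is compactly supported and $\mu(B(x,r))\le r^t$ for some $t>k$ and all balls, then $\pi_\theta\mu\in L^{1+\lambda}(\R^k)$ for $\nu$-a.e.\ $\theta$. If $E$ is Borel and $\hdim E>k$, then $\pi_\theta(E)$ has positive Lebesgue measure for $\nu$-a.e.\ $\theta$.
\end{corollary}

\begin{proof}
Restrict $\nu$ to a unit cube with corner $\theta_0$ and normalize; this changes only $C$. The shear $(x,y)\mapsto(x+\theta_0y,y)$ and a homothety reduce us to the setting of Theorem \ref{thm:Lp}. The right side of \eqref{eq:Lp} is bounded as $\delta\to0$. The integrand on the left is the $(1+\lambda)$-th moment of the dyadic martingale of $\pi_\theta\mu$, and it increases as $\delta\to0$. By monotone convergence, this martingale is bounded in $L^{1+\lambda}$ for $\nu$-a.e.\ $\theta$. This proves the first assertion, and Frostman's lemma gives the second.
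\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
We use the following fact from \cite[Lemma 4.3 and the proof of Theorems 1.1 and 1.2]{CSWZ}. If $\nu$ is of type (a) or (b), then $\nu$-almost all of $\G(d,k)$ is covered by countably many sets on which the normalized restriction of $\nu$ is spread-out, when read in a rotated chart $\theta\mapsto(\ker\pi_\theta)^\perp$. In such a chart, $\Pi_V$ and $\pi_\theta$ differ by a linear isomorphism. Apply Corollary \ref{cor:continuous}.
\end{proof}

\begin{corollary}\label{cor:distances}
Let $\nu$ be a spread-out measure on $\R^d=\R^{1\times d}$, and let $E\subset\R^d$ be Borel with $\hdim E>1$. Then $\{|u-\theta|:u\in E\}$ has positive length for $\nu$-a.e.\ $\theta$.
\end{corollary}

\begin{proof}
As in \cite[Corollary 4.15]{CSWZ}, lift $E$ to the paraboloid by $u\mapsto(|u|^2,-2u)$. The map $\pi_\theta$ sends this point to $|u-\theta|^2-|\theta|^2$. Apply Corollary \ref{cor:continuous} in $\R^{d+1}$ with $k=1$.
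\end{proof}

The conclusion in \cite{CSWZ} is that this set has dimension $1$. In the plane, Liu \cite{Liu} obtained positive length for some pin in any set $F$ of equal Hausdorff and packing dimension, under the additional condition $\hdim E+\hdim F>2$. The preprint \cite{OAI} announces positive length of the unpinned distance set when $\hdim E>d/2$.

\subsection{Slowly growing gaps}

The next lemma is \cite[Lemma 4.2]{CSWZ}, with the width and the decay rate kept separate. We include the argument because the dependence on the width matters here.

\begin{lemma}\label{lem:gaps}
Let $\eta\le1/16$. Suppose that a probability measure $\nu$ satisfies $\nu(B\cap H(16\eta r))\le(1-\e)\nu(B)$ for all model hyperplanes $H$ and all balls $B$ of radius $r\in[\delta/8,r_0]$ centered on $\spt\nu$. Then $\nu$ is $(\delta,\beta,C)$-spread-out of width $\eta$, with $\beta\gtrsim_\e1/\log(1/\eta)$ and $C\lesssim_{\e,r_0}1$.
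\end{lemma}

\begin{proof}
Suppose that each $\theta\in\Theta$ has at least $\fs$ scales that are $\eta$-singular. Among them choose $r_1(\theta),\dots,r_m(\theta)\le r_0$ with $r_{j+1}\le\eta r_j$, where $m\ge\fs/(1+\log_2(1/\eta))-O_{r_0}(1)$. Let $O_0=\bG$, and let $O_j$ be the union of the open balls $B(\theta,\eta r_j(\theta))$ over $\theta\in\Theta$. These sets decrease and contain $\Theta$.

For $u\in O_j\cap\spt\nu$, choose $\theta\in\Theta$ with $|u-\theta|<r_j(\theta)/2$ and with $r=r_j(\theta)$ as large as possible. The ball $B=B(u,r/8)$ lies in $O_{j-1}$. If $B(\theta',\eta r_j(\theta'))$ meets $B$, then maximality forces $r_j(\theta')\le r$, and so $\theta'\in B(\theta,r)$. Since $r$ is singular at $\theta$, it follows that $B\cap O_j\subset H(2\eta r)$ for some $H$. Thus $\nu(B\setminus O_j)\ge\e\nu(B)$. The Besicovitch covering theorem gives $\nu(O_{j-1}\setminus O_j)\ge c\e\,\nu(O_j)$. Hence $\nu(\Theta)\le(1+c\e)^{-m}$.
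\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}\textup{(i)}]
Only the lower bound needs proof. Fix $0<u<t<\min\{\hdim E,k\}$. After a homothety, $E\cap[0,1]^d$ carries a probability measure $\mu$ with $\mu(B(x,r))\lesssim_\mu r^t$. For large $n$, Lemma \ref{lem:gaps} applies with $\eta=n^{-\gamma}/16$. Theorem \ref{thm:Lp} then holds with some $\lambda\gtrsim_\nu n^{-2\gamma}\log^{-2}n$, and gives
\[
\int\sum_J\pi_\theta\mu(J)^{1+\lambda}\,d\nu(\theta)\le n^{O(1)}\delta^{t\lambda}.
\]
Consider the pairs $(p,\theta)$ for which the dyadic $\delta$-cube containing $\pi_\theta(p)$ has $\pi_\theta\mu$-mass greater than $\delta^u$. Their $\mu\times\nu$-measure is at most $n^{O(1)}2^{-(t-u)\lambda n}$. This is summable in $n$, because $\gamma<1/2$. The Borel--Cantelli lemma and the mass distribution principle give $\hdim\pi_\theta(E)\ge u$ for $\nu$-a.e.\ $\theta$.
\end{proof}

\subsection{Digit sets and the proof of Theorem \ref{thm:gaps}(ii)}\label{s:digits}

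For an infinite set $S\subset\N$, let $\nu_S$ be the law of $\sum_{i\in S}\omega_i2^{-i}$, where the $\omega_i$ are independent fair bits. Let $E_S$ be its support.

Let $\theta\in E_S$ and $2^{-i}\in(r/4,r/2]$, and suppose that $S$ meets $(i,i+w]$. The ball $B(\theta,r)$ contains a dyadic $2^{-i}$-interval $I$ with at least $1/9$ of its mass. If $i'$ is the first element of $S$ after $i$, the mass of $I$ is carried by a dyadic interval of length $2^{1-i'}>2^{-w}r/2$. The first and third quarters of this interval each carry at least $\nu_S(I)/4$, and an interval of length $2^{-w}r/8$ misses one of them. Therefore
\begin{equation}\label{eq:digits}
\eqref{eq:gaps}\text{ holds at scale $r$ with }\e=1/36,\quad\text{provided that }\log^\gamma(1/r)\ge2^{w+4}.
\end{equation}
For example, suppose that the element of $S$ following $i\in S$ is $i+1+\lfloor\frac14\log_2i\rfloor$. Then $E_S$ has box dimension zero, and $\nu_S$ has gaps of order $1/3$, so Theorem \ref{thm:gaps}(i) applies to it.

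The counterexample is a version of the lattice construction of \cite{KM} with many scales; compare \cite{OR}. The exponent $1/2$ comes from square-root cancellation in the digits of $\theta y$.

\begin{proof}[Proof of Theorem \ref{thm:gaps}\textup{(ii)}]
Fix $\tau>0$ with $\frac1{2\gamma}+2\tau<1$. We take $\nu=\nu_S$ and $E=E_{S_x}\times E_{S_y}$. Start with $S=S_x=\N$, $S_y=\varnothing$ and $s=0$, and repeat the following step indefinitely.

Choose a large integer $w$ with $u:=\lfloor\tau w\rfloor>s$. Put $N=2^w$ and $m=\lceil N^{1/\gamma}\rceil$, and call $(s+(a-1)w,s+aw]$ the $a$-th block.
\begin{itemize}
\item Add to $S_y$ the last $u$ places of the blocks $1,\dots,m$.
\item Remove from $S_x$ the first $u$ places of the blocks $2m+1,\dots,3m$.
\item Remove from $S$ the integers in $(mw,3mw]$ that are not multiples of $w$.
\end{itemize}
Then replace $s$ by $s+3mw$.

The gaps created in $S$ start after the place $mw$, and $(mw)^\gamma\ge w^\gamma2^w$. By \eqref{eq:digits}, $\nu$ has gaps of order $\gamma$. Also $|S_x\cap[1,i]|+|S_y\cap[1,i]|\ge i$ for all $i$. So $\nu_{S_x}\times\nu_{S_y}$ gives mass at most $2^{-i}$ to dyadic $2^{-i}$-squares, and $\hdim E\ge1$.

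Consider one step, and let $(x,y)\in E$ and $\theta\in E_S$. Up to errors $O(N^{-3m})$,
\[
2^sy=\sum_{a=0}^my_aN^{-a},\quad
2^sx\in N^{-2m}\Z+\sum_{b=2m+1}^{3m}x_bN^{-b},\quad
\theta\in N^{-m}\Z+\sum_{c=m+1}^{3m}t_cN^{-c}.
\]
Here $0\le y_a\le N^\tau$ and $0\le x_b\le2N^{1-\tau}$ are integers, and under $\nu$ the $t_c$ are independent fair bits. Up to an error $N^{O(1)-3m}$, it follows that
\[
2^s(x+\theta y)\in N^{-2m}\Z+\sum_{b=2m+1}^{3m}z_bN^{-b},\qquad z_b=x_b+\sum_{a=0}^my_at_{b-a}.
\]
By the Salem--Zygmund inequality \cite{SZ}, the polynomial with coefficients $t_c-\frac12$ has supremum $O(\sqrt{m\log m})$ on the unit circle, with probability tending to $1$. So for $\nu$-a.e.\ $\theta$ this bound holds at infinitely many steps. At such a step, Parseval's identity gives, for \emph{every} $y$,
\[
\sum_b\Bigl|\sum_ay_a\bigl(t_{b-a}-\tfrac12\bigr)\Bigr|^2\lesssim m\log m\cdot mN^{2\tau}\lesssim mN^{2-2\tau}.
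\]
Thus $(z_b)\in\Z^m$ lies in one of $N^{O(1)}$ Euclidean balls of radius $O(\sqrt mN^{1-\tau})$, indexed by the value of $\sum_ay_a$. Each ball contains $O(N^{1-\tau})^m$ integer points. Hence $\pi_\theta(E)$ is covered by $N^{(3-\tau+o(1))m}$ intervals of length $N^{-3m}$. We conclude that $\hdim\pi_\theta(E)\le1-\tau/3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

We give the intercept $z$ a slight bias at many frequencies. If $y$ has only about $\log\log\frac1\delta$ nonzero digits, enough of the bias survives in $x=z-\theta y$ to confine $x$ to a small set.

Let $l$ be large, $\delta=4^{-2l}$ and $m=\lfloor\frac1{10}\log l\rfloor$. Define $\mathcal X=\delta\Z\cap[0,1)$ and
\[
\mathcal Y=\Bigl\{\sum_{a\in S}4^{-a}:S\subset\{1,\dots,l\},\ |S|=m\Bigr\},\qquad
\Theta_0=\Bigl\{\sum_{c=1}^{2l}t_c4^{-c}:t_c\in\{0,1\}\Bigr\}.
\]
Then $\log|\mathcal Y|\sim\log^2l$. Consider the Riesz product
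\[
\rho(z)=\prod_{b=l}^{2l-1}\bigl(1+\tfrac1m\cos(2\pi4^bz)\bigr).
\]
The frequencies in its expansion are distinct and less than $\delta^{-1}/3$ in absolute value. So $\rho(x+\theta y)$ is a probability density with respect to the uniform measure on $\mathcal X\times\mathcal Y\times\Theta_0$. Choose $(x,y,\theta)$ with this density; then $(y,\theta)$ is uniform.

\emph{Step 1: the points.} For $y\in\mathcal Y$, the fractional parts of $4^jy$, $j\in\Z$, are at most $1/3$ and add up to $m/3$. Since $\cos(\pi u)\ge e^{-3u}$ on $[0,1/3]$,
\[
\bigl|\E[e^{2\pi i4^bx}\,|\,y]\bigr|=\frac1{2m}\prod_{c=1}^{2l}|\cos(\pi4^{b-c}y)|\ge\frac{e^{-m}}{2m},\qquad l\le b<2l.
\]
We can therefore choose phases so that $f_y(x)=\sum_{b=l}^{2l-1}\cos(2\pi4^bx-\phi_{b,y})$ has conditional mean at least $2l^{4/5}$. As $f_y\le l$, the set
\[
P_0=\{(x,y)\in\mathcal X\times\mathcal Y:f_y(x)\ge l^{4/5}\}
\]
has probability at least $l^{-1/5}$.

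For uniform $x\in\mathcal X$, the inequality $e^{tu}\le\cosh t+u\sinh t$, valid for $|u|\le1$, shows that $e^{tf_y(x)}$ has mean at most $\cosh^lt\le e^{lt^2/2}$. Hence each horizontal slice of $P_0$ has density at most $\exp(-l^{3/5}/2)\le1/|\mathcal Y|$ in $\mathcal X$. The slices are $4^{-l}$-periodic, and a dyadic square of side at most $4^{-l}$ meets at most one of them. It follows that $P_0$ is $(\delta,1,1)$-Katz--Tao.

\emph{Step 2: the lines.} Since $|\log\rho|\le l$, there is $\rho_0$ such that the event $\{(x,y)\in P_0,\ \rho_0\le\rho(x+\theta y)<2\rho_0\}$ has probability $\gtrsim l^{-2}$. Put
\[
\Theta(p)=\{\theta\in\Theta_0:\rho_0\le\rho(\pi_\theta(p))<2\rho_0\}.
\]
Let $\sigma_p$ be the law of $\theta$ given $p=(x,y)$. By pigeonholing, there are $M$ and $P\subset P_0$ such that $\sigma_p(\Theta(p))\gtrsim l^{-2}$ and $M\le|\Theta(p)|<2M$ for $p\in P$, and such that $\{p\in P,\ \theta\in\Theta(p)\}$ has probability $\gtrsim l^{-3}$. Thus
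\[
|P|M\gtrsim l^{-3}|\mathcal Y||\Theta_0|/(\rho_0\delta).
\]
The function $\rho$ has mean $1$ and is $O(1/\delta)$-log-Lipschitz. So $\{\rho\ge\rho_0\}$ meets $O(1/(\rho_0\delta))$ dyadic $\delta$-intervals of $[0,2]$, and
\[
|\cF(P,\Theta)|_\delta\lesssim|\Theta_0|/(\rho_0\delta)\lesssim l^3|\mathcal Y|^{-1}|P|M.
\]
This is the required bound, since $l\sim\log\frac1\delta$.

\emph{Step 3: spread-outness.} Translating $z$ by $4^{-j}$ changes $\log\rho(z)$ by $O(\frac1m\sum_{b<j}4^{b-j})=O(1/m)$. Changing one digit of $\theta$ amounts to $m$ such translations, so it changes $\rho(x+\theta y)$ by a bounded factor. Hence, under $\sigma_p$ and given the previous digits, each digit takes either value with probability at least an absolute constant $c_0>0$.

Let $\theta\in\Theta'\subset\Theta(p)$, and let $r\ge2\delta$ be $\frac1{24}$-singular for $(\Theta',\theta)$. Choose $c$ with $4^{-c}\in(r/8,r/2]$. A point of $\Theta_0$ that first differs from $\theta$ in digit $c$ is at distance between $r/12$ and $r$ from $\theta$, so it is not in $\Theta'$. Within $\Theta'$, digit $c$ of $\theta$ is thus forced by the previous digits.

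Each $c$ arises from at most two scales. If every point of $\Theta'$ has $\fs$ singular scales, it therefore has at least $(\fs-1)/2$ forced digits, and $\sigma_p(\Theta')\le(1-c_0)^{(\fs-1)/2}$. On $\Theta(p)$, the measure $\sigma_p$ is uniform up to a factor $2$ and has mass $\gtrsim l^{-2}$. So $\Theta(p)$ is $(\delta,\beta,O(l^2))$-spread-out for an absolute constant $\beta>0$.\qed

\begin{thebibliography}{99}

\bibitem{CC} E.~A. Carlen and D.~Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.}, 19:373--405, 2009.

\bibitem{Ch} M.~Christ. A convolution inequality concerning Cantor--Lebesgue measures. \emph{Rev. Mat. Iberoam.}, 1(4):79--83, 1985.

\bibitem{CSWZ} A.~Cohen, P.~Shmerkin, H.~Wang, and D.~Zakharov. Spread-out Furstenberg sets II: general configurations and fractal restricted projections. arXiv:2610.13682, 2026.

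\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of information theory}. Wiley, second edition, 2006.

\bibitem{Fa} K.~J. Falconer. Hausdorff dimension and the exceptional set of projections. \emph{Mathematika}, 29:109--115, 1982.

\bibitem{FS} J.~B. Fiedler and D.~M. Stull. Universal sets for projections. arXiv:2411.16001, 2024.

\bibitem{GGGHMW} S.~Gan, S.~Guo, L.~Guth, T.~L.~J. Harris, D.~Maldague, and H.~Wang. On restricted projections to planes in $\R^3$. \emph{Amer. J. Math.}, 148(4):915--960, 2026.

\bibitem{Ho} M.~Hochman. On self-similar sets with overlaps and inverse theorems for entropy. \emph{Ann. of Math. (2)}, 180:773--822, 2014.

\bibitem{JO} S.~Jeon and C.~Oh. Positive measure for restricted projections along smooth non-degenerate curves. arXiv:2608.21822, 2026.

\bibitem{Ka} R.~Kaufman. On Hausdorff dimension of projections. \emph{Mathematika}, 15:153--155, 1968.

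\bibitem{KM} R.~Kaufman and P.~Mattila. Hausdorff dimension and exceptional sets of linear transformations. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 1(2):387--392, 1975.

\bibitem{Liu} B.~Liu. Lebesgue measure of distance sets with regular pins and multi-scale Mizohata--Takeuchi-type estimates. arXiv:2603.15328, 2026.

\bibitem{Mar} J.~M. Marstrand. Some fundamental geometrical properties of plane sets of fractional dimensions. \emph{Proc. London Math. Soc. (3)}, 4:257--302, 1954.

\bibitem{Mat} P.~Mattila. Hausdorff dimension, orthogonal projections and intersections with planes. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 1(2):227--244, 1975.

\bibitem{NPV} F.~Nazarov, Y.~Peres, and A.~Volberg. The power law for the Buffon needle probability of the four-corner Cantor set. arXiv:0801.2942, 2008.

\bibitem{OAI} OpenAI. The Falconer distance conjecture in all dimensions. Preprint, github.com/openai/math, 2026.

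\bibitem{OR} T.~Orponen and K.~Ren. On the projections of almost Ahlfors regular sets. Preprint, 2024.

\bibitem{OS} T.~Orponen and P.~Shmerkin. Spread-out Furstenberg sets I: the sticky case. arXiv:2610.13677, 2026.

\bibitem{RW} K.~Ren and H.~Wang. Furstenberg sets estimate in the plane. arXiv:2308.08819, 2023.

\bibitem{RS} E.~Rossi and P.~Shmerkin. On measures that improve $L^q$ dimension under convolution. \emph{Rev. Mat. Iberoam.}, 36(7):2217--2236, 2020.

\bibitem{SZ} R.~Salem and A.~Zygmund. Some properties of trigonometric series whose terms have random signs. \emph{Acta Math.}, 91:245--301, 1954.

\bibitem{TVV} T.~Tao, A.~Vargas, and L.~Vega. A bilinear approach to the restriction and Kakeya conjectures. \emph{J. Amer. Math. Soc.}, 11:967--1000, 1998.

\bibitem{Va} P.~P. Varj\'u. Absolute continuity of Bernoulli convolutions for algebraic parameters. \emph{J. Amer. Math. Soc.}, 32:351--397, 2019.

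\end{thebibliography}

\end{document}
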